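\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Gromov-Witten theory of surface resolutions\\ in arbitrary curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate in closed form the first nonvanishing order of the equivariant Gromov-Witten theory of an $ADE$ resolution, in every curve class and every genus, with descendent insertions. A class which is a combination of $\ell$ positive roots, and no fewer, first appears in order $\ell$. The case $\ell=1$ is Maulik's solution of the reduced theory. The evaluation comes from an expansion of the partition function which holds to all orders for the resolution of any weighted homogeneous normal surface singularity. Each term of the expansion is an explicit product, corrected in higher order by one universal series.
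\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Let $G\subset SL_2(\CC)$ be a nontrivial finite subgroup and let $X\to\CC^2/G$ be the minimal resolution. The exceptional curves are the simple roots of a root system of type $A$, $D$ or $E$ in $H_2(X,\mathbb{Z})$. In type $A$ the diagonal torus $T=(\CC^*)^2$ acts on $X$, with equivariant parameters $t_1,t_2$. In types $D$ and $E$ we take $T$ to be the scalars and put $t_1=t_2$. In all cases the equivariant first Chern class of $X$ is
$$\hbar=t_1+t_2 .$$

In a nonzero curve class $\beta$, the equivariant Gromov-Witten invariants of $X$ are polynomials in the $t_i$ divisible by $\hbar$. Their linear part is the reduced theory, for which Maulik found a closed formula \cite[Theorem 1.1 and Section 2.7]{M}. The linear part is zero unless $\beta$ is a multiple of a root, so that formula sees only finitely many rays in the cone of curves.

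We extend the formula in two ways. First, we evaluate the lowest-order invariants in every curve class. Second, we replace $\CC^2/G$ by an arbitrary weighted homogeneous normal surface singularity. This includes all quotient singularities and all cones over curves, whose resolutions are in general not symplectic.

\subsection{Gromov-Witten theory of $ADE$ resolutions}

Fix integers $a_1,\dots,a_r>0$ and $b_1,\dots,b_s\ge0$, and classes $\omega_1,\dots,\omega_s\in H^2_T(X,\QQ)$. The equivariant invariant
\begin{equation}\label{bracket}
\Big\langle\prod_{k=1}^r\tau_{a_k}(1)\prod_{l=1}^s\tau_{b_l}(\omega_l)\Big\rangle^X_{g,\beta}
\end{equation}
is a homogeneous polynomial of degree
\begin{equation}\label{degree}
\delta=\sum(a_k-1)+\sum b_l+1-g+K\cdot\beta ,
\end{equation}
where $K$ is the canonical class. For $ADE$ resolutions $K\cdot\beta=0$. We also consider the disconnected version of \eqref{bracket}, in which no connected component of the domain is contracted.

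For an effective class $\beta\neq0$, let $\ell=\ell(\beta)$ be the least number of terms in an expression
$$\beta=d_1\alpha_1+\dots+d_\ell\alpha_\ell$$
with positive integers $d_i$ and positive roots $\alpha_i$. An expression of this length, up to reordering, is a \emph{shortest presentation}. We attach to it the rational function
$$U(z_1,\dots,z_\ell)=\prod_{i=1}^\ell z_i^{-3}\;\sum_{\Gamma}\;\prod_{\{i,j\}\in\Gamma}
\left[\Big(\frac{z_i+z_j}{z_i-z_j}\Big)^{2\,\alpha_i\cdot\alpha_j}-1\right],$$
where $\Gamma$ runs over connected simple graphs on $\{1,\dots,\ell\}$. If $d_i=d_j$ then $\alpha_i\cdot\alpha_j\le0$, since otherwise $\alpha_i+\alpha_j$ would be a root. Hence $U$ is regular at $(d_1,\dots,d_\ell)$. Put
$$\kappa_b=\frac{b!}{(2b+1)!}\Big(-\frac12\Big)^b=\frac{(-4)^{-b}}{(2b+1)!!}.$$

\begin{thm}\label{ade}
Let $X$ be an $ADE$ resolution, let $\beta\ne0$ be effective, and let $\ell=\ell(\beta)$. The invariant \eqref{bracket} vanishes if $\delta<\ell$. If $\delta=\ell$, it equals
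$$\hbar^\ell\sum_{\beta=\sum d_i\alpha_i}\ \sum_{f}\
\frac{\partial^r}{\partial z_{f(1)}\cdots\partial z_{f(r)}}
\left[U\prod_{k=1}^r\kappa_{a_k-1}z_{f(k)}^{2a_k-1}
\prod_{l=1}^s\Big(\kappa_{b_l}\sum_{i=1}^\ell(\alpha_i\cdot\omega_l)\,z_i^{2b_l+1}\Big)\right]_{z_i=d_i},$$
summed over shortest presentations and over maps $f\colon\{1,\dots,r\}\to\{1,\dots,\ell\}$.

The same holds for disconnected invariants if $\Gamma$ runs over all simple graphs. For every $\beta$, some disconnected invariant with $\delta=\ell$ is nonzero.
\end{thm}

For $\ell=1$ the expression in square brackets is a multiple of $z^{2g+r+s-3}$. Its $r$-th derivative gives the factor $\frac{(2g+r+s-3)!}{(2g+s-3)!}\,d^{2g+s-3}$ of Maulik's formula. The first new case is the class $dE_1+eE_2$ on the $A_2$ surface, with $d>e>0$. For $\sum b_l=g+1$ we obtain
\begin{align*}
\Big\langle\prod_l\tau_{b_l}(\omega_l)\Big\rangle_{g,\,dE_1+eE_2}
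=\frac{4\hbar^2\prod_l\kappa_{b_l}}{d^2e^2(d-e)^2}
\Big[&\prod_l\big(d^{2b_l+1}E_1+e^{2b_l+1}E_2\big)\cdot\omega_l\\
-&\prod_l\big((d-e)^{2b_l+1}E_1+e^{2b_l+1}(E_1+E_2)\big)\cdot\omega_l\Big].
\end{align*}

\subsection{Weighted homogeneous singularities}

Now let $X$ be one of the following:
\begin{enumerate}
\item[(a)] a toric resolution of an affine toric surface with a fixed point, with $T=(\CC^*)^2$;
\item[(b)] the star-shaped resolution of a weighted homogeneous normal surface singularity, with $T=\CC^*$ (see Section \ref{star}).
\end{enumerate}
The total space $\OO(-k)$ of the line bundle of degree $-k<0$ on $\mathbf{P}^1$ is of both kinds. We write $t$ for the equivariant parameters.

Choose a basis $\eta_j$ of $H_T^2(X,\QQ)$ and formal variables $x_a$ for $a\ge1$ and $y_{b,j}$ for $b\ge 0$. Put $x_0=0$ and
$$\theta_b=\sum_jy_{b,j}\eta_j,\qquad\gamma_b=x_b\cdot1+\theta_b .$$
The partition function is the series of disconnected invariants
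$$Z_\beta=\sum_g\Big\langle\exp\sum_{b\ge0}\tau_b(\gamma_b)\Big\rangle^{X,\bullet}_{g,\beta}\in\QQ[t][[x,y]],\qquad Z_0=1.$$
By \eqref{degree}, the degree in $t$ records the genus.

Let $D$ be a compact effective divisor. Then $H^0(\OO_D(D))=0$: by negative definiteness we can remove, one at a time, a component $E$ with $D\cdot E<0$. Put
$$\rho(D)=\tfrac12(K\cdot D-D^2),\qquad\sw(D)=e_T\big(H^1(\OO_D(D))\big).$$
Thus $\sw(D)$ is a product of $\rho(D)$ weights of $T$. It is the equivariant form of the Seiberg-Witten invariant of \cite{DKO}.

Let $z(v)\in\QQ[v][[x]]$ be the solution of
$$v=z-\sum_{a\ge1}\kappa_{a-1}x_az^{2a-1}.$$
It is odd in $v$. Put $\Lambda_d(v)=\log\frac{z(d)-z(v)}{d-v}$, and let $\zeta[\,\cdot\,]$ be the linear functional which sends $v^j$ to the zeta value $\zeta(-j)$. For positive integers $d\neq e$, define series in $\QQ[[x]]$ by
\begin{gather*}
A_d=\frac{z'(d)}{z(d)^3},\qquad C_{de}=\Big(\frac{z(d)+z(e)}{z(d)-z(e)}\Big)^2,\\
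B_d=\frac{2^{d-1}}{(d!)^2}\cdot\frac{d\,z'(d)}{z(d)}\,
\exp\Big(-\int_{-d}^d\Lambda_d(v)\,dv-\zeta\big[\Lambda_d(v)-\Lambda_d(-v)\big]\Big).
\end{gather*}
A \emph{decomposition} of $\beta$ is a sequence $\DD=(D_1,D_2,\dots)$ of compact effective divisors, possibly zero, with $\sum_d dD_d=\beta$. There are finitely many. Set
\begin{equation}\label{weight}
W_\DD=\prod_d\sw(D_d)\,A_d^{\rho(D_d)}B_d^{-K\cdot D_d}\prod_{d<e}C_{de}^{D_d\cdot D_e},\qquad
\phi_\DD=\sum_{d,b}\kappa_b\,z(d)^{2b+1}(D_d\cdot\theta_b).
\end{equation}

Finally, consider formal series in variables $\xi_1,\xi_2,\dots,\theta_0,\theta_1,\dots,c_1$ of degree $1$, a variable $c_2$ of degree $2$, and the $x_a$ of degree $0$. Call such a series $\RR$ \emph{admissible} if each of its monomials has degree at least $3$ and contains some $\xi_d$. We write $\int_X\RR(\DD)$ for its equivariant integral after substituting $\xi_d=[D_d]$ and $c_i=c_i(T_X)$. This is a power series in $t,x,y$ which vanishes at $t=0$.

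\begin{thm}\label{main}
There is a unique admissible series $\RR$ with rational coefficients such that, for every surface $X$ as in (a) or (b) and every $\beta$,
\begin{equation}\label{mainform}
Z_\beta=\sum_{\DD}W_\DD\,\exp\Big(\phi_\DD+\int_X\RR(\DD)\Big),
\end{equation}
summed over decompositions of $\beta$. In particular, the lowest nonzero homogeneous part of $Z_\beta$ in $t$ is $\sum W_\DD e^{\phi_\DD}$, summed over those $\DD$ which minimize $\sum_d\rho(D_d)$ subject to $W_\DD\ne0$.
\end{thm}

For a single curve the insertions factor exactly as they do for a $(-2)$-curve.

\begin{cor}\label{cone}
Let $X$ be the total space of a line bundle of degree $-k<0$ on a smooth projective curve $E$ of genus $h$, with $(h,k)\neq(0,1)$. Let $T=\CC^*$ scale the fibers with weight $t$. The connected series in class $dE$ has lowest-order part
$$(tA_d)^{h+k-1}\,B_d^{\,2-2h-k}\,\exp\sum_b\kappa_b\,z(d)^{2b+1}(E\cdot\theta_b).$$
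In particular, if $E\cdot\omega=1$ and $g=h+(d-1)(2h+k-2)+\sum b_l$, then
$$\Big\langle\prod_l\tau_{b_l}(\omega)\Big\rangle_{g,dE}
=\Big(\frac t{d^3}\Big)^{h+k-1}\Big(\frac{(d!)^2}{2^{d-1}}\Big)^{2h+k-2}\prod_l\kappa_{b_l}d^{2b_l+1}.$$
\end{cor}

Equation \eqref{mainform} is exact, and we will see that $\RR$ is determined by the surfaces $\OO(-k)$. We do not evaluate $\RR$ in closed form, so each summand is explicit only in its lowest order. We also do not treat insertions of odd degree, which exist only if an exceptional curve has positive genus.

\subsection{Relation to other work}

The genus $0$ equivariant theory of $ADE$ resolutions was computed by Bryan and Gholampour \cite{BG}; see also \cite{BMS}. Maulik's higher genus formula has been applied to the crepant resolution conjecture \cite{Zh,Hu} and to double ramification cycles \cite{JPPZ}. Oberdieck \cite{Ob} conjectured an extension of the stationary case in a different direction, to the reduced theory of $K3$ surfaces. For toric $X$, any single invariant can be computed as a graph sum by \cite{GrP,Gi}, but we know of no earlier closed evaluation in all genera with $\ell(\beta)>1$. For $\OO(-1)$ at $t=x=0$, Theorem \ref{main} reduces to a sum over strict partitions, as in the spin Gromov-Witten/Hurwitz correspondence of \cite{GKLS}.

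Our proof takes Maulik's theorem for $A_1$ and $A_2$ as input, and it borrows several ideas. Stable pairs on a threefold over a surface are used to study the surface in \cite{MPT,KT,OP}. The expression of nested Hilbert schemes through Seiberg-Witten and Carlsson-Okounkov classes is due to Gholampour, Sheshmani, Yau and Thomas \cite{GSY,GT}. Laarakker \cite{La} derived from it a product structure like \eqref{weight} in Vafa-Witten theory. Lemma \ref{regular} is of a type familiar from \cite{EGL,NY}. The Virasoro constraints of the blown-up plane are used in \cite{M}, as is the simultaneous resolution, there on a suggestion of Bryan.

\subsection{Outline}

In Section \ref{pairs} we show that a stable pairs series of $X\times\CC$ has the shape \eqref{mainform}, with unknown coefficients, when $X$ is toric. In Section \ref{toric} we specialize it term by term to the surface and determine the coefficients. Section \ref{star} treats the star-shaped case by degeneration. Theorem \ref{ade} is deduced in Section \ref{adesec}.

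\section{Stable pairs on $X\times\CC$}\label{pairs}

\subsection{Notation}

In this section and the next, $X$ is toric. Put $Y=X\times\CC$, $\KK=\CC((u))$ and $\LL=\KK((q))$. We denote the tangent weights at a fixed point $p\in Y$ by $w_1,w_2,w_3$, with $w_3$ the weight of $\CC$, and we put $\mathsf e=w_1w_2w_3$.

We will often use that
\begin{equation}\label{swroot}
\sw(\alpha)=\hbar
\end{equation}
for a positive root $\alpha$ on any $ADE$ resolution. Indeed $\rho(\alpha)=1$, and $H^1(\OO_\alpha(\alpha))$ is dual to $H^0(K|_\alpha)$, which contains the symplectic form.

\subsection{The descendent correspondence}

Let $\mathsf Z_P(\,\cdot\,)_\beta$ be the equivariant stable pairs series of $Y$, in which a pair $\OO_Y\to F$ has weight $q^{\chi(F)}$. Let $\mathsf Z'_{GW}(\,\cdot\,)_\beta$ be the disconnected Gromov-Witten series, with weight $u^{2g-2}$. For stable pairs, $\tau_k(p)$ is the restriction to $p$ of $\ch_{k+2}$ of the universal sheaf. Put $R=\KK[w_1,w_2,w_3]^{S_3}$. We read a polynomial in $R[\tau]=R[\tau_0,\tau_1,\dots]$ as an insertion at $p$ by setting $\tau_k=\tau_k(p)$.

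The \emph{cumulants} of a linear map $\mathsf K\colon R[\tau]\to R[\tau]$ are defined by
$$\mathsf K(f_1\cdots f_n)=\sum_{\pi}\prod_{I\in\pi}\mathsf K^c(f_i:i\in I),$$
summed over set partitions $\pi$ of $\{1,\dots,n\}$.

\begin{thm}[Pandharipande-Pixton \cite{PP}]\label{pp}
The series $\mathsf Z_P(\prod\tau_{k_i}(p_i))_\beta$ are rational functions of $q$ and the equivariant parameters. There is a universal $R$-linear automorphism $\mathsf K$ of $R[\tau]$, fixing $1$ and preserving the ideal $(\tau_0,\tau_1,\dots)$, such that
$$(-q)^{K\cdot\beta/2}\,\mathsf Z_P\Big(\prod_pf_p\Big)_\beta=(-iu)^{-K\cdot\beta}\,\mathsf Z'_{GW}\Big(\prod_p\mathsf Kf_p\Big)_\beta
\qquad\text{at }q=-e^{iu}.$$
Moreover, $\mathsf K^c(\tau_{k_1},\dots,\tau_{k_n})$ is divisible by $\mathsf e^{n-1}$.
\end{thm}

Rationality is recalled in Section 0.2 of \cite{PP}, and the correspondence is Theorems 1--3 there. The divisibility is proved in Section 7 there; it is what makes their Theorem 7 specialize to their Theorem 1. We need to run the correspondence backwards.

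\begin{lem}\label{invert}
There is a series $H\in R[\tau][[\gamma_0,\gamma_1,\dots]]$, vanishing at $\gamma=0$ and at $\tau=0$, such that $\mathsf K\exp(H/\mathsf e)=\exp(\sum_k\gamma_k\tau_k/\mathsf e)$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n$ be monomials in the $\tau_k$. By the formula for cumulants of products \cite{LS}, $\mathsf K^c(f_1,\dots,f_n)$ is the sum of $\prod_{I\in\pi}\mathsf K^c(I)$ over those set partitions $\pi$ of all the factors which connect the $n$ monomials. For such a partition $\sum_I(|I|-1)\ge n-1$. Hence $\mathsf K^c(f_1,\dots,f_n)$ is divisible by $\mathsf e^{n-1}$ for all $f_i\in R[\tau]$. Taking logarithms, the equation for $H$ becomes
$$\mathsf K(H)+\sum_{n\ge2}\frac{\mathsf e^{1-n}}{n!}\,\mathsf K^c(H,\dots,H)=\sum_k\gamma_k\tau_k .$$
Since $\mathsf K$ is invertible, this can be solved in the ideal $(\tau_0,\tau_1,\dots)$, order by order in $\gamma$.
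\end{proof}

From now on $w_3=1$. Let $H_p$ be the insertion $H$ at $p$, with $\gamma_k$ replaced by $\gamma_k|_p$. Define $\wt Z_\beta$ to be the series
$$(iu)^{-K\cdot\beta}\;\mathsf Z_P\Big(\exp\sum_pH_p/\mathsf e_p\Big)_\beta$$
after the rescaling
\begin{equation}\label{rescale}
x_a\mapsto u^{2-2a}x_a,\qquad y_{b,j}\mapsto u^{-2b}y_{b,j},\qquad t\mapsto u^2t .
\end{equation}
Here $u$ and $q$ are independent variables. The rest of this section proves the following statement.

\begin{prop}\label{shape}
There are units $\wt A_d,\wt B_d,\wt C_{de}$ of $\LL[[x]]$, series $\wt f_{d,b}\in\LL[[x]]$, and an admissible series $\wt\RR$ over $\LL$, all independent of the toric surface $X$, such that
$$\wt Z_\beta=\sum_\DD\wt W_\DD\exp\Big(\wt\phi_\DD+\int_X\wt\RR(\DD)\Big).$$
Here $\wt W_\DD$ is formed from $\wt A,\wt B,\wt C$ as in \eqref{weight}, and $\wt\phi_\DD=\sum\wt f_{d,b}\,(D_d\cdot\theta_b)$.
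\end{prop}

\subsection{Localization}

At most two compact invariant curves pass through each fixed point of $Y$, so the fixed stable pairs are isolated and reduced \cite[Sections 2 and 3]{PT2}. Let $\sigma$ be the character of the coordinate function on $\CC$, so that $c_1(\sigma)=-1$. A fixed pair splits as $F=\bigoplus_{i=1}^NF_i\,\sigma^{i-1}$. Each $\OO_X\to F_i$ is a stable pair on $X$, and there are maps $F_i\to F_{i+1}$ compatible with the sections.

By \cite[Appendix B]{PT3}, the derived dual of $\OO_X\to F_i$ is a rank one sheaf $J_i\supset\OO_X$, namely the ideal of a finite subscheme $P_i$ twisted by the support of $F_i$. The maps $F_i\to F_{i+1}$ dualize to inclusions. Thus fixed pairs in class $\beta$ correspond to $T$-invariant chains
\begin{equation}\label{chain}
\OO_X=J_{N+1}\subset J_N\subset\dots\subset J_1,\qquad J_i=I_{P_i}(D_i+\dots+D_N),
\end{equation}
where $\DD$ is a decomposition of $\beta$. Let $n_i$ be the length of $P_i$, and put $P_{N+1}=\emptyset$.

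In the $K$-theory of $X$ we have $F=\sum_i(1-J_i^\vee)\sigma^{i-1}$. The virtual tangent space $\chi_Y(\OO,F)+\chi_Y(F,\OO)-\chi_Y(F,F)$ is therefore
$$\chi\big(X,\;F-\sigma^{-1}F^\vee-(1-\sigma^{-1})F^\vee F\big)=\sum_kT_k\,\sigma^k .$$
The coefficient of $\sigma^0$ is
\begin{equation}\label{tzero}
T_0=\sum_{i=1}^N\big(\chi(J_{i+1},J_i)-\chi(J_i,J_i)\big)
=\sum_{i=1}^N\big(T_{P_i}X^{[n_i]}-H^1(\OO_{D_i}(D_i))-\mathsf E_i\big),
\end{equation}
where
$$\mathsf E_i=\chi(\OO(D_i))-\chi\big(I_{P_{i+1}},I_{P_i}(D_i)\big).$$
By \cite{CO}, $\mathsf E_i$ is a sum of genuine representations, one for each fixed point of $X$, of total dimension $n_i+n_{i+1}$.

\begin{lem}\label{nested}
Let $P_i,P_{i+1}$ be arbitrary $T$-fixed finite subschemes. If $I_{P_{i+1}}\not\subset I_{P_i}(D_i)$ at $p$, then the summand of $\mathsf E_i$ at $p$ contains the weight $0$.
\end{lem}

\begin{proof}
Work on the chart $\CC^2$ at $p$. There $\mathrm{Ext}^2(I_{P_{i+1}},\,\cdot\,)=0$, and $\mathrm{Hom}(I_{P_{i+1}},I_{P_i}(D_i))$ is a subspace of $H^0(\OO(D_i))$. The summand is the quotient of these two spaces plus $\mathrm{Ext}^1$. By hypothesis the invariant section $1$ is nonzero in the quotient.
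\end{proof}

We may therefore drop the inclusions in \eqref{chain} and sum over all fixed $P_1,\dots,P_N$.

For $k\neq0$ the contribution of $T_k$ is
\begin{equation}\label{moving}
e(-T_k\sigma^k)=(-k)^{-\operatorname{rk}T_k}\exp\sum_{j\ge1}\frac{(j-1)!}{k^j}\ch_j(T_k).
\end{equation}
Each $T_k$ is a universal integer combination of the classes $\chi(J_i,J_j)-\chi(\OO_X)$. By Riemann-Roch, $\operatorname{rk}T_k$ and $\chi(F)$ are universal integer combinations of
$$n_i,\qquad\rho(D_d),\qquad K\cdot D_d,\qquad D_d\cdot D_e\quad(d<e),$$
and each $n_i$ has coefficient $1$ in $\chi(F)$. Likewise $\ch_j(T_k)$ is the integral over $X$ of a universal polynomial of degree $j+2$ in the classes $[D_d]$, $c_1$, $c_2$ and $\ch_m(\OO_{P_i})$. The insertions $\tau_k(p)$ are universal polynomials in the restrictions of the same classes to $p$.

The exponentials in \eqref{moving} and the insertion $\exp\sum H_p/\mathsf e_p$ thus combine to $\exp\int_X\Theta$, for a universal series $\Theta$ in these classes and the $\gamma_k$. Modulo $\gamma$, all terms of $\Theta$ have degree at least $3$. By \eqref{tzero}, the contribution of $\DD$ before the rescaling is
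\begin{equation}\label{contribution}
\prod_d\sw(D_d)\cdot M_\DD\cdot\prod_pV\big(\,[D_d]|_p,\ \gamma_k|_p,\ w_1(p),w_2(p)\big).
\end{equation}
Here $M_\DD$ is a product of universal elements of $\LL^*$ raised to the powers $\rho(D_d)$, $K\cdot D_d$ and $D_d\cdot D_e$. The vertex $V$ is a sum over fixed subschemes of $\CC^2$,
$$V(\xi,\gamma,w_1,w_2)=\sum_{P_1,\dots,P_N}\ \prod_i(r_iq)^{n_i}\frac{e(\mathsf E_i)}{e(T_{P_i}(\CC^2)^{[n_i]})}\cdot\exp\frac{\Theta|_0}{w_1w_2},$$
with constants $r_i\in\QQ^*$, and with $\OO(D_i)$ replaced by a trivial bundle of weight $\xi_i$.

At $\xi_N=0$, Lemma \ref{nested} forces $P_N=\emptyset$, and we recover the vertex for $N-1$. So the vertices for different $N$ are compatible, and $V=1$ at $\xi=0$.

\subsection{Regularity of the vertex}

\begin{lem}\label{regular}
The series $\mathcal F=w_1w_2\log V$ lies in $\KK[[q,\xi,\gamma,w_1,w_2]]$.
\end{lem}

\begin{proof}
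Let $\Theta_0$ be the value of $\Theta$ when all $P_i$ are empty. Write $V=e^{\Theta_0/w_1w_2}V_1$, so that $V_1=1+O(q)$. Let $S=\mathbf P^2$, with a torus action which has weights $w_1,w_2$ at a fixed point $o$. Treat $\xi$ and $\gamma$ as scalar parameters, so that $\mathsf E_i$ and $\int_S(\Theta-\Theta_0)$ define classes on $\prod S^{[n_i]}$. For a further class $\mu$ on these spaces put
$$I(\mu)=\sum_{n_1,\dots,n_N}\prod_i(r_iq)^{n_i}\int_{\prod S^{[n_i]}}\mu\cdot\prod_ic_{n_i+n_{i+1}}(\mathsf E_i)\cdot\exp\int_S(\Theta-\Theta_0).$$
The Hilbert schemes are compact, so $I(\mu)$ is a power series. Also $I(1)=1+O(q)$ is invertible.

By localization, $I(1)$ is the product of the series $V_1$ over the three fixed points of $S$. Take $\mu=\sum_i\ch_2(\OO_{P_i})|_o$. At a fixed point of $\prod S^{[n_i]}$, this class is $w_1w_2$ times the total length supported at $o$. Therefore
$$w_1w_2\,q\frac{\partial}{\partial q}\log V_1=\frac{I(\mu)}{I(1)}$$
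is a power series, and so is $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
The series $\mathcal F$ is symmetric in $w_1,w_2$, so the last product in \eqref{contribution} is $\exp\int_X\mathcal F([D],\gamma,c_1,c_2)$. Substitute $\gamma_b=x_b+\theta_b$ and expand. Every monomial contains some $[D_d]$, because $\mathcal F$ vanishes at $\xi=0$. Monomials of degree $1$ therefore integrate to zero.

Monomials of degree $2$ give multiples of $D_d\cdot\theta_b$, $K\cdot D_d$ and $D_d\cdot D_e$, where $D_d^2=K\cdot D_d-2\rho(D_d)$. The coefficients of the last two kinds lie in the ideal $(q,x)$ of $\KK[[q,x]]$, so their exponentials are units. Together with $M_\DD$, these terms give $\wt W_\DD e^{\wt\phi_\DD}$. The remaining monomials form an admissible series. The rescaling \eqref{rescale} only changes the universal coefficients.
\end{proof}

\section{Proof of Theorem \ref{main} for toric surfaces}\label{toric}

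We first show that each summand in Proposition \ref{shape} has a limit on the surface. We then evaluate the limit using $A_1$, $A_2$ and $\OO(-1)$.

\subsection{Specialization}

Let $\VV\subset\KK(q)\subset\LL$ be the ring of rational functions which are regular at $q=-e^{iu}$ and whose value there lies in $\CC[[u]]$. This is a local ring. Its residue map $\VV\to\CC$ sets $q=-e^{iu}$ and then $u=0$.

\begin{lem}\label{special}
The series $\wt Z_\beta$ lies in $\VV[[t,x,y]]$, and its residue is $Z_\beta$.
\end{lem}

\begin{proof}
Since $w_3=1$, a Gromov-Witten invariant of $Y$ is the corresponding invariant of $X$ with the extra Hodge insertion $1-\lambda_1+\lambda_2-\cdots$. It is a polynomial in $t$ whose degree is bounded independently of the genus. By Theorem \ref{pp}, $\mathsf Z_P(\prod\tau_{k_i}(p_i))_\beta$ is then an element of $\QQ(q,t)$ whose value at $q=-e^{iu}$ lies in $\KK[t]$. As $e^{iu}$ is transcendental, this element lies in $\QQ(q)[t]$.

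The coefficient in $\wt Z_\beta$ of a monomial in $x,y$ is a $\KK[t]$-combination of such polynomials, rescaled and divided by a product of tangent weights. By Proposition \ref{shape} it is also a power series in $t$. Its coefficients therefore lie in the $\KK$-span of $\QQ(q)$, and so are regular at $q=-e^{iu}$.

Now use Lemma \ref{invert} and $\gamma_k=\sum_p\gamma_k|_p\,[p]/\mathsf e_p$. An insertion of $\lambda_j$ raises the degree \eqref{degree} by $j$. With the rescaling \eqref{rescale} this gives
$$\wt Z_\beta\big|_{q=-e^{iu}}=e^{-iuK\cdot\beta/2}\sum_{g,j}(-u^2)^j\Big\langle\lambda_j\exp\sum_b\tau_b(\gamma_b)\Big\rangle^{X,\bullet}_{g,\beta}.$$
The right side is a power series in $u$ with constant term $Z_\beta$.
\end{proof}

\begin{lem}\label{separate}
Let $\VV$ be any local $\QQ$-subalgebra of a field $\LL$. Let $\phi_1,\dots,\phi_n$ be linear forms in $y$ over $\VV[[x]]$ which are pairwise distinct modulo the maximal ideal. Let $P_1,\dots,P_n\in\LL[[x,y]]$ have bounded degree in $y$. If $\sum P_ie^{\phi_i}$ has coefficients in $\VV$, then so does each $P_i$. If the sum is zero, then so is each $P_i$.
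\end{lem}

\begin{proof}
For each $j>1$ choose a derivative $\partial_j$ in one of the variables $y$ such that $\partial_j(\phi_1-\phi_j)$ is a unit. Apply $e^{-\phi_1}\prod_{j>1}(\partial_j-\partial_j\phi_j)^m$ to the sum, with $m$ large. The result is
$$\prod_{j>1}\big(\partial_j+\partial_j(\phi_1-\phi_j)\big)^mP_1 .$$
On series of bounded degree in $y$ this operator is invertible, by a finite geometric series with coefficients in $\VV[[x]]$.
\end{proof}

\subsection{Root classes}

Put $\Pi(v)=\sum_a\kappa_{a-1}x_av^{2a-1}$. Lagrange inversion states that
\begin{equation}\label{lagrange}
z'(v)\,\Psi(z(v))=\sum_{r\ge0}\frac1{r!}\,\frac{d^r}{dv^r}\big(\Pi(v)^r\,\Psi(v)\big).
\end{equation}
Take $\Psi(v)=v^{-3}\exp\sum_b\kappa_bv^{2b+1}(E\cdot\theta_b)$. Then Theorem 1.1 and Lemma 2.1 of \cite{M} say that, on the $A_1$ surface, the part of $Z_{dE}$ linear in $t$ is
$$\hbar\,A_d\exp\sum_b\kappa_b\,z(d)^{2b+1}(E\cdot\theta_b).$$
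(For $2g+s<3$ the ratio of factorials in \cite{M} is read as a product of $r$ consecutive integers, as the divisor equation requires.)

On this surface $\rho(nE)=n^2$, so the linear part of $\wt Z_{dE}$ is $\hbar\wt A_d\exp\sum_b\wt f_{d,b}(E\cdot\theta_b)$. By Lemma \ref{special}, $\wt A_d$ and $\wt f_{d,b}$ lie in $\VV[[x]]$, with residues $A_d$ and $\kappa_bz(d)^{2b+1}$. In particular $\wt A_d$ is a unit there, and $\wt\phi_\DD$ has residue $\phi_\DD$.

On any $X$, the form $\phi_\DD$ at $x=0$ determines the classes $\sum_dd^{2b+1}D_d$ for all $b$, and hence determines $\DD$. In each degree in $t$, the series $\exp\int_X\wt\RR(\DD)$ has bounded degree in $y$. Lemma \ref{separate} therefore applies in each degree, and shows that
\begin{equation}\label{termwise}
\wt W_\DD\exp\int_X\wt\RR(\DD)\in\VV[[t,x,y]]
\end{equation}
for every toric $X$ and every $\DD$. In particular $\wt W_\DD$ has coefficients in $\VV$.

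We apply this three times, with all divisors not mentioned equal to zero. Taking $D_d=E$ on $\OO(-1)$ gives $\wt B_d\in\VV[[x]]$. Taking $(D_d,D_e)=(E_1,E_2)$ on $A_2$ gives $\wt C_{de}\in\VV[[x]]$. Taking $D_d=D_e=E$ on $A_1$ gives $\wt C_{de}^{-2}\in\VV[[x]]$, so $\wt C_{de}$ is a unit. Let $\overline B_d$ and $\overline C_{de}=\overline C_{ed}$ be the residues in $\CC[[x]]$.

On $\OO(-1)$ we have $\rho(nE)=n(n-1)/2$. Take $\theta_b=y_b\omega$ with $\omega=-[E]$, so that $E\cdot\omega=1$. The nonequivariant theory is then a sum over strict partitions $\mu$ of $m$:
\begin{equation}\label{strict}
Z_{mE}\big|_{t=0}=\sum_{\mu}\overline W_\mu\exp\Big(\sum_{d\in\mu}\sum_b\kappa_by_b\,z(d)^{2b+1}\Big),\qquad
\overline W_\mu=\prod_{d\in\mu}\overline B_d\prod_{\substack{d,e\in\mu\\d<e}}\overline C_{de}^{\,-1}.
\end{equation}

\subsection{Constant terms}

\begin{prop}\label{constants}
At $x=0$ we have $\overline C_{de}=C_{de}$ and $\overline B_d=B_d$.
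\end{prop}

\begin{proof}
Set $x=y=0$. On $A_2$ a connected invariant without insertions has degree $1-g$ and is divisible by $\hbar$. Only genus $0$ contributes, and \cite{M} gives
\begin{equation}\label{noinsertion}
\sum_\beta Z_\beta Q^\beta=\exp\Big(\hbar\sum_{\alpha>0}\sum_{d\ge1}\frac{Q^{d\alpha}}{d^3}\Big).
\end{equation}
Take $\beta=dE_1+eE_2$ with $d>e>0$. On nonzero effective divisors $\rho$ is $1$ for roots and at least $3$ otherwise. So the only decompositions with $\sum\rho\le2$ are $dE_1+eE_2$ and, if $d\ne2e$, $(d-e)E_1+e(E_1+E_2)$. Comparing coefficients of $\hbar^2$ gives
$$\frac{\overline C_{de}-1}{d^3}=\frac{1-\overline C_{d-e,e}^{\,-1}}{(d-e)^3},$$
where $\overline C_{ee}^{\,-1}$ is read as $0$. This determines all $\overline C_{de}$ by induction on $d+e$. The values $(d+e)^2/(d-e)^2$ satisfy it, as both sides become $4e/(d^2(d-e)^2)$.

On $\OO(-1)$ the virtual dimension without markings is $g-1+m$. The only nonzero connected invariant at $t=0$ is thus that of $E$ itself, and \eqref{strict} becomes
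$$\sum_\mu\prod_i\overline B_{\mu_i}\prod_{i<j}\Big(\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\Big)^2=\frac1{m!}.$$
This determines $\overline B_m$ by induction. For $\overline B_d=2^{d-1}/(d!)^2$ it is Schur's identity
$$\sum_\mu2^{m-l(\mu)}(g^\mu)^2=m!,\qquad g^\mu=\frac{m!}{\prod\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j};$$
see \cite[III.8]{Mac}.
\end{proof}

\subsection{Descendents of the identity}

\begin{prop}\label{virprop}
We have $\overline B_d=B_d$ and $\overline C_{de}=C_{de}$.
\end{prop}

\begin{proof}
Let $S$ be the blow-up of $\mathbf P^2$ at a point, with line class $L$ and exceptional curve $E$. The series \eqref{strict} is the partition function of $S$ in class $mE$, with the contribution of constant maps divided out. The Virasoro constraints hold for $S$ \cite{Gi,Ir}; we use the operators as written in \cite{GeP}. They restrict to the classes $mE$ because $E$ spans an extremal ray.

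An insertion of $L$ or of the point class kills the connected invariants in these classes. Constant maps with a point insertion contribute nothing, since $x_0=0$. We have $c_1(S)=3L+\omega$ and $\omega^2=-1$. What remains of the $k$-th constraint, for $k\geq0$, is that \eqref{strict} is annihilated by
\begin{align}\label{vir}
&\sum_{a\ge1}\wt x_a\Big([a-\tfrac12]^k_0\,\partial_{x_{a+k}}+[a-\tfrac12]^k_1\,\partial_{y_{a+k-1}}\Big)
+\sum_{b\ge0}[b+\tfrac12]^k_0\,y_b\,\partial_{y_{b+k}}\\
&\qquad-\sum_{i+j=k-1}\frac{(2i+1)!!\,(2j+1)!!}{2^{k+2}}\,\big(\partial_{y_i}+2G_i\big)\partial_{y_j}.\nonumber
\end{align}
Here $\wt x_a=x_a-\delta_{a1}$, and $[c]^k_n$ is the coefficient of $v^n$ in $\prod_{j=0}^k(v+c+j)$. The series $G_i$ is the $y_i$-derivative of the potential of constant maps. Only the term $-c_1(S)\lambda_g\lambda_{g-1}$ of their virtual class contributes to it, and $c_1(S)\cdot\omega=-1$. Hence
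$$G_i=\sum_{g\ge1}\Big\langle\lambda_g\lambda_{g-1}\,\tau_i\exp\sum_ax_a\tau_a\Big\rangle_g ,$$
with brackets denoting integrals over moduli of curves. By \cite{GeP,Gi},
$$\big\langle\lambda_g\lambda_{g-1}\,\tau_{k_1}\cdots\tau_{k_n}\big\rangle_g=\frac{(2g+n-3)!\;|\zeta(1-2g)|}{2^{2g-1}(2g-1)!\,\prod(2k_j-1)!!}$$
when $\sum k_j=g+n-2$ and all $k_j>0$. The string equation extends this to the case where one $k_j$ is zero. Compare with the Lagrange expansion
$$z(v)^{n}=v^n+\sum_{r\ge1}\frac1{r!}\frac{d^{r-1}}{dv^{r-1}}\big(nv^{n-1}\Pi(v)^r\big)$$
for $n=2i+1$. Term by term, we find
$$G_i=-\tfrac12\,\kappa_i\,\zeta\big[z(v)^{2i+1}\big].$$

Put $\epsilon_k=2^{-k-1}(-4)^{-k}$ and $\nabla_k=\epsilon_k^{-1}\sum_a\wt x_a[a-\frac12]^k_0\,\partial_{x_{a+k}}$. The identity
$$[b+\tfrac12]^k_0\,\kappa_{b+k}=\epsilon_k(2b+1)\kappa_b$$
and the equation $v=-\sum_a\wt x_a\kappa_{a-1}z^{2a-1}$ give
\begin{equation}\label{flow}
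\nabla_kz(v)=-z(v)^{2k+1}.
\end{equation}
Apply \eqref{vir} to \eqref{strict} and divide by $\epsilon_k$. By \eqref{flow}, the terms linear in $y$ cancel. For the terms $\wt x_a\partial_{y_{a+k-1}}$, use $[a-\frac12]^k_1=[a-\frac12]^k_0\sum_{j=0}^k\frac2{2a+2j-1}$. A part $d$ of $\mu$ then contributes
$$\sum_{j=0}^k\sum_a\frac{2(2a-1)\,\wt x_a\kappa_{a-1}}{2a+2j-1}\,z(d)^{2a+2k-1}=-2\int_0^dQ_k^+\big(z(d),z(v)\big)\,dv,$$
where we write
$$Q_k^+(z,w)=\sum_{i+j=k}z^{2i}w^{2j},\qquad Q_k^-(z,w)=\sum_{i+j=k-1}z^{2i+1}w^{2j+1}.$$
By Lemma \ref{separate}, the coefficient of each exponential vanishes. Including the second line of \eqref{vir}, we obtain
\begin{align}\label{ode}
\nabla_k\overline W_\mu=2\,\overline W_\mu\Big(&\sum_{d\in\mu}\int_0^dQ_k^+\big(z(d),z(v)\big)dv
+\sum_{d\in\mu}\zeta\big[Q_k^-\big(z(d),z(v)\big)\big]\\
&-\sum_{d,e\in\mu}Q_k^-\big(z(d),z(e)\big)\Big).\nonumber
\end{align}

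On the other hand, \eqref{flow} gives
\begin{gather*}
\nabla_k\big(\Lambda_d(v)\pm\Lambda_d(-v)\big)=-2Q_k^\pm\big(z(d),z(v)\big),\\
\nabla_k\log\frac{z'(d)}{z(d)}=-2Q_k^-\big(z(d),z(d)\big),\qquad
\nabla_k\log C_{de}=4Q_k^-\big(z(d),z(e)\big).
\end{gather*}
So $W_\mu=\prod B_d\prod C_{de}^{-1}$ also satisfies \eqref{ode}, and $\overline W_\mu/W_\mu$ is killed by every $\nabla_k$. Now $\nabla_k$ is a nonzero multiple of $\partial_{x_{k+1}}$ plus an operator which preserves the degree in $x$. The ratio is therefore constant, and it equals $1$ by Proposition \ref{constants}. Partitions with one and two parts give the result.
\end{proof}

\subsection{The remainder}

\begin{lem}\label{unique}
Let $\RR$ be an admissible series with coefficients in a $\QQ$-vector space. If $\int_X\RR(\DD)=0$ for $X=\OO(-k)$, for all $k\ge1$ and all $\DD$, then $\RR=0$.
\end{lem}

\begin{proof}
Fix a monomial in $x$, a degree, and finitely many of the variables $\xi_d,\theta_b$. We obtain a homogeneous polynomial $r(\xi,\theta,w_1,w_2)$, symmetric in $w_1,w_2$. The weights at the two fixed points of $\OO(-k)$ are $(w,n)$ and $(-w,n')$, where $n'=n+kw$. Take $D_d=m_dE$. The classes of the two invariant fibers let us choose the restrictions $\theta$ and $\theta'$ at the two points independently. The hypothesis reads
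$$\frac{r(mn,\theta,w,n)}{n}=\frac{r(mn',\theta',-w,n')}{n'}.$$
Both sides are polynomials, and they agree for all integers $k\ge1$ and $m_d\ge0$. So they agree with $m$ and $n'$ as free variables, and the left side is independent of $n$ and $\theta$.

The part $r_i$ of degree $i\geq1$ in $\xi$ contributes $n^{i-1}r_i(m,\theta,w,n)$ to the left side. Hence $r_i=0$ for $i\ge2$, and $r_1$ is independent of $\theta$ and $w_2$. By symmetry it is also independent of $w_1$. It then has degree $1$, so it vanishes by admissibility.
\end{proof}

We can now finish the toric case. By Proposition \ref{virprop}, $\wt B_d$ is also a unit of $\VV[[x]]$. On $\OO(-k)$ we have $\sw(nE)\ne0$, because the fiber scaling acts on $H^1(\OO_{nE}(nE))$ with positive weights. We may therefore divide \eqref{termwise} by $\wt W_\DD$ and take the logarithm. This shows that $\int_X\wt\RR(\DD)$ has coefficients in $\VV$ for these surfaces. Lemma \ref{unique}, for the vector space $\LL/\VV$, shows that $\wt\RR$ has coefficients in $\VV$. Let $\RR$ be its residue. The residue of Proposition \ref{shape} is then \eqref{mainform}.

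The series $\RR$ is unique by Lemmas \ref{separate} and \ref{unique}. The same lemmas, for $\QQ\subset\CC$ and $\CC/\QQ$, show that its coefficients are rational. The last assertion of Theorem \ref{main} follows from \eqref{mainform}, since Lemma \ref{separate} excludes cancellation. \qed

\section{Generalization to star-shaped resolutions}\label{star}

\subsection{Definitions}

By \cite{OW,Pi}, a weighted homogeneous normal surface singularity has the form
$$\operatorname{Spec}\bigoplus_{n\ge0}H^0\big(E_0,\OO(\lfloor n\Delta\rfloor)\big)$$
for a $\QQ$-divisor $\Delta$ of positive degree on a smooth projective curve $E_0$. Its star-shaped resolution $X$ is the minimal resolution of the relative spectrum of $\bigoplus\OO(\lfloor n\Delta\rfloor)$ over $E_0$. There is an invariant map $X\to E_0$ with general fiber $\CC$, whose class we denote by $\mathsf f$.

The compact curves in $X$ are the section $E_0$ and one chain of rational curves, called an arm, over each point where $\Delta$ is not integral. The torus fixes $E_0$, with normal weight $t$, and its other fixed points are isolated points of the arms. Let $h$ be the genus of $E_0$, let $E_0^2=-k$, and let $n\ge1$ be the number of arms, where we allow an empty arm. If $h=0$ and $n=1$ then $X$ is toric, and \eqref{mainform} holds by restriction to a subtorus.

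The classes $t$, $\mathsf f$ and the curves of the arms form a basis of $H^2_T(X,\QQ)$. Let $\nu_b$ be the coefficient of $t$ in $\theta_b$. Fix $m\ge0$, and let $Z_m(X)$ be the sum of the $Z_\beta$ with $\beta\cdot\mathsf f=m$, with formal variables recording the multiplicities along the arms. For a partition $\lambda$ of $m$, let $S_\lambda(X)$ be the analogous sum of those terms on the right of \eqref{mainform} in which $D_d\cdot\mathsf f$ is the number of parts of $\lambda$ equal to $d$. We must show that $Z_m(X)=\sum_\lambda S_\lambda(X)$.

\subsection{Degeneration}

The construction of $X$ works over a family of nodal base curves, with $\Delta$ supported on sections in the smooth locus. We apply the degeneration formula \cite{Li} as in \cite{BP}, over the local ring $\mathbb A=\QQ((t))[[x,y]]$.

Consider the surfaces $C\times\CC$ relative to fibers, in degree $m$, with insertions $\gamma_b=x_b+\nu_bt$. Their invariants have poles of order at most $m$ in $t$, so the series lie in $\mathbb A$. The tube is an idempotent operator on the free module spanned by the partitions of $m$. Its image $\mathcal A$ is a commutative Frobenius algebra, with product given by the pair of pants and trace $\varepsilon$ given by the cap.

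A star-shaped surface $X'$ over $\mathbf P^1$, relative to a general fiber, defines an element $v(X')\in\mathcal A$ with $Z_m(X')=\varepsilon(v(X'))$. In a fiber sum the arms are collected, the self-intersections of the sections add, and the elements $v$ multiply. Raising the genus of the base by one multiplies by the handle element of $\mathcal A$. On $\OO(-1)$ and $\OO(-2)$ we always take $\theta_b=\nu_bt$. The series $S_\lambda$ of these two surfaces are units in $\mathbb A$.

\begin{lem}\label{idempotents}
The algebra $\mathcal A$ has a basis of orthogonal idempotents $e_\lambda$ such that $\varepsilon(v(X')e_\lambda)=S_\lambda(X')$ for every $X'$ over $\mathbf P^1$ with at most one arm.
\end{lem}

\begin{proof}
Add $s_b\mathsf f$ to $\theta_b$, with new variables $s_b$. Each insertion $\tau_b(\mathsf f)$ can be moved to its own component of the degeneration. So $v(X')$ is multiplied by $\exp\sum s_bM_b$, for certain $M_b\in\mathcal A$.

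Since $\mathsf f^2=0$, the exponent in \eqref{mainform} changes by a linear form in $s$ whose coefficients are integrals over a general fiber. So $S_\lambda(X')$ is multiplied by $\exp\sum s_bh_{b,\lambda}$, where $h_{b,\lambda}\in\QQ[[t,x,y]]$ is independent of $X'$ and has constant term $\kappa_b\sum_i\lambda_i^{2b+1}$. The toric case now gives
\begin{equation}\label{moments}
\varepsilon\big(v(X')\,P(M_0,M_1,\dots)\big)=\sum_\lambda S_\lambda(X')\,P(h_{0,\lambda},h_{1,\lambda},\dots)
\end{equation}
for every polynomial $P$ over $\mathbb A$.

The constant terms distinguish the partitions, so there are polynomials $P_\lambda$ with $P_\lambda(h_\mu)=\delta_{\lambda\mu}$. Put $e_\lambda=P_\lambda(M)$. By \eqref{moments}, the form $(a,a')\mapsto\varepsilon(v(\OO(-1))aa')$ has an invertible diagonal Gram matrix on the $e_\lambda$. The rank of $\mathcal A$ is at most their number, so they are a basis and the form is nondegenerate. By \eqref{moments} again, $e_\lambda e_\mu-\delta_{\lambda\mu}e_\lambda$ is orthogonal to this basis, and hence is zero. The last claim is \eqref{moments} for $P=P_\lambda$.
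\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X_i$ be the toric surface with the $i$-th arm of $X$ and a section of self-intersection $-2$. Give it the part of $\theta_b$ supported on that arm, together with $\nu_bt$, and give the multiple of $\mathsf f$ to $X_1$.

Write $S'_\lambda=S_\lambda(\OO(-1))$ and $S''_\lambda=S_\lambda(\OO(-2))$. Let $\varepsilon_\lambda=\varepsilon(e_\lambda)$, and let $v_\lambda$ be the eigenvalue of $v(\OO(-1))$ on $e_\lambda$. By Lemma \ref{idempotents}, $\varepsilon_\lambda v_\lambda=S'_\lambda$ and $\varepsilon_\lambda v_\lambda^2=S''_\lambda$. The handle element has eigenvalues $\varepsilon_\lambda^{-1}$.

If $X^0$ is the surface over $\mathbf P^1$ with the same arms and the same $k$ as $X$, then
$$v(X^0)\,v(\OO(-1))^{2n}=v(\OO(-1))^k\prod_iv(X_i).$$
It follows that
\begin{equation}\label{glued}
Z_m(X)=\sum_\lambda\varepsilon_\lambda^{1-h-n}v_\lambda^{k-2n}\prod_iS_\lambda(X_i)
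=\sum_\lambda(S'_\lambda)^{2-2h-k}(S''_\lambda)^{k+h-1-n}\prod_iS_\lambda(X_i).
\end{equation}

It remains to identify the summand with $S_\lambda(X)$. A decomposition $\DD$ of type $\lambda$ on $X$ is the same as one on each $X_i$. On $\OO(-1)$ and $\OO(-2)$ there is only one. We claim that
\begin{equation}\label{additive}
\int_X=(2-2h-k)\int_{\OO(-1)}+\;(k+h-1-n)\int_{\OO(-2)}+\;\sum_i\int_{X_i}
\end{equation}
on every polynomial in $[D_d],\theta_b,c_1,c_2$.

Compute both sides by localization. The isolated fixed points contribute equally. The contribution of a section is a linear function of the numbers
$$2-2h,\qquad E_0^2,\qquad D_d\cdot E_0,\qquad\theta_b\cdot E_0,$$
with coefficients depending only on $\lambda$, $\nu$ and $t$. The first two numbers satisfy the relation \eqref{additive} by inspection. The last two are sums of a multiple of $E_0^2$, contributions of the arms, and the contribution of $\mathsf f$, so they satisfy it as well. This proves the claim.

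The exponents in $W_\DD$, the form $\phi_\DD$ and the series $\int_X\RR(\DD)$ are all integrals of this kind. By Riemann-Roch, so is the character of $H^1(\OO_{D_d}(D_d))$, which determines $\sw(D_d)$. Hence the summand in \eqref{glued} is $S_\lambda(X)$. \qed

\begin{proof}[Proof of Corollary \ref{cone}]
The number $\rho(nE)=\frac12n(2h-2+k+nk)$ is positive and strictly increasing for $n\ge1$. So $\sum\rho$ is minimized only by the decomposition with $D_d=E$, and disconnected domains contribute only in higher order. Finally $\sw(E)=t^{h+k-1}$ and $K\cdot E=2h-2+k$.
\end{proof}

\section{Proof of Theorem \ref{ade}}\label{adesec}

Let $X$ be an $ADE$ resolution. It is toric in type $A$ and star-shaped in types $D$ and $E$, so Theorem \ref{main} applies. The factors $B_d$ drop out because $K\cdot D=0$.

\subsection{Divisors of minimal order}

\begin{lem}\label{roots}
For a compact effective divisor $D\ne0$ we have $\rho(D)\ge\ell(D)$. If equality holds, then $\sw(D)$ is $\hbar^{\rho(D)}$ times the number of sets of pairwise orthogonal positive roots with sum $D$.
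\end{lem}

\begin{proof}
Write $D=\alpha_1+\dots+\alpha_n$ with as few positive roots as possible, allowing repetitions. Then $\alpha_i\cdot\alpha_j\le0$ for all $i,j$, since otherwise two of the roots could be merged. Hence
\begin{equation}\label{ineq}
\rho(D)=-\tfrac12D^2\ \ge\ n\ \ge\ \ell(D),
\end{equation}
and the first inequality is an equality exactly when the $\alpha_i$ are pairwise orthogonal.

Assume now that $\rho(D)=\ell(D)=n$, and let $D=\sum\alpha_i$ be any orthogonal decomposition. We claim that the span of the $\alpha_i$ contains no roots other than the $\pm\alpha_i$. Another root $\eta$ would equal $-\frac12\sum(\eta\cdot\alpha_i)\alpha_i$ with $|\eta\cdot\alpha_i|\le1$. As $\eta^2=-2$, exactly four coefficients would be nonzero. After reflections and reordering, $\eta=\frac12(\alpha_1+\dots+\alpha_4)$. Then $D=2\eta+\alpha_5+\dots+\alpha_n$, which contradicts $\ell(D)=n$.

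Let $\mathcal X\to\mathfrak h$ be the equivariant simultaneous resolution of the versal deformation of the singularity \cite{Sl}. The torus acts on the Cartan subalgebra $\mathfrak h$ with the single weight $\hbar$. The compact irreducible curves in the fiber over a point are the simple roots of the root subsystem vanishing at that point.

Let $\mathcal H_D$ be the relative Hilbert scheme of compact divisors of class $D$. It is proper over $\mathfrak h$, has at most one point in each fiber, and has relative tangent spaces $H^0(\OO_D(D))=0$. So it is a closed subscheme of $\mathfrak h$. Its relative obstruction bundle $H^1(\OO_D(D))$ has rank $n$, and its virtual class restricts to $\sw(D)$ at the origin.

The support of $\mathcal H_D$ is a union of intersections of root hyperplanes. Each has codimension at least $\ell(D)=n$, since $D$ is a nonnegative combination of the corresponding simple roots. Thus $\mathcal H_D$ has the expected codimension, and its virtual class is its fundamental class. So $\sw(D)$ is $\hbar^n$ times the number of components, counted with multiplicity. For a root $\alpha$, \eqref{swroot} then shows that $\mathcal H_\alpha$ is a reduced hyperplane.

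At the generic point of a component of $\mathcal H_D$, apply \eqref{ineq} inside the rank $n$ subsystem vanishing there. It shows that $D$ is a sum of $n$ orthogonal positive roots $\alpha_i$ of this subsystem. By the claim, the subsystem is $A_1^n$. The divisor is thus a disjoint union of $n$ smooth rational curves, and locally $\mathcal H_D=\bigcap\mathcal H_{\alpha_i}$ is reduced. Conversely each orthogonal decomposition gives a component, and by the claim distinct decompositions give distinct components.
\end{proof}

\subsection{The evaluation}

The function $\ell$ is subadditive and $\ell(dD)\le\ell(D)$. For any decomposition of $\beta$, Lemma \ref{roots} therefore gives
$$\sum_d\rho(D_d)\ge\sum_d\ell(D_d)\ge\ell(\beta)=\ell .$$
So $Z_\beta$ vanishes in degrees below $\ell$.

If equality holds, the second part of the lemma applies to each $D_d$. A choice of $\DD$, together with an orthogonal decomposition of each $D_d$, is the same as a shortest presentation in which roots with equal coefficients are orthogonal. By Theorem \ref{main}, the degree $\ell$ part of $Z_\beta$ is
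\begin{equation}\label{soliton}
\hbar^\ell\sum_{\beta=\sum d_i\alpha_i}\ \prod_i\frac{z'(d_i)}{z(d_i)^3}\
\prod_{i<j}\Big(\frac{z(d_i)+z(d_j)}{z(d_i)-z(d_j)}\Big)^{2\,\alpha_i\cdot\alpha_j}
\exp\sum_{i,b}\kappa_b\,z(d_i)^{2b+1}(\alpha_i\cdot\theta_b),
\end{equation}
where a factor with exponent $0$ is $1$. We may sum over all shortest presentations, because a pair with $d_i=d_j$ and $\alpha_i\cdot\alpha_j<0$ contributes a factor $0$.

Apply \eqref{lagrange} in each of the $\ell$ variables and extract coefficients of $x$ and $y$. This gives the disconnected formula of Theorem \ref{ade}, since the product over $i<j$ expands as the sum over all graphs.

The connected invariants are the coefficients of $\log\sum Z_\beta Q^\beta$. By subadditivity they too vanish in degrees below $\ell$. The terms of degree $\ell$ in the logarithm correspond to a shortest presentation of $\beta$ together with a set partition of its roots, which are distinct. M\"obius inversion over set partitions retains exactly the connected graphs.

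Finally, \eqref{noinsertion} holds for every $ADE$ resolution by the same argument, and its coefficient of $\hbar^{\ell}Q^\beta$ is positive. This proves the nonvanishing statement. \qed

\end{document}
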